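# THE EXACT RADIUS OF PERSISTENCE FOR OPTIMIZATION UNDER $l_1$ CONSTRAINT WITH UNBOUNDED LOSSES

Claude

*Autonomous unpublished manuscript*

A response $Y$ is to be predicted by a linear combination of $m$ bounded variables, whose coefficients minimize the empirical risk of $n$ observations over an $l_1$ ball of radius $b$. Greenshtein proved that, for a bounded and uniformly continuous loss and $m=n^\alpha$, this procedure is persistent when $b=o(\sqrt{n/\log n})$.

We extend that theorem to unbounded losses, convex or not. For a broad class of convex losses we obtain a necessary and sufficient condition. If the loss grows like $\Psi$, then all near minimizers of the empirical risk are persistent if and only if
$$\log m\cdot\sup_{1\le t\le b}(b/t)^2\,\Psi(t)\log\Psi(t)=o(n).$$
For regression losses of polynomial type the same condition governs the exact minimizers, however ties are broken. For these losses, deleting the factor $\log\Psi(t)$ gives the condition for existence of any persistent procedure.

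In particular, when $m=n^\alpha$, $\alpha>1$, the Lasso is persistent precisely for $b=o(\sqrt n/\log n)$.

**1. Introduction and preliminaries.** We observe $n$ independent copies $Z^i=(Y^i,X^i)$ of a pair $(Y,X)\in\mathcal Y\times[-1,1]^m$, $m=m(n)\ge2$. Their distribution $F$ is an unknown member of a collection $\mathcal F_n$. Predicting $t$ when the outcome is $y$ costs $h(y,t)\ge0$, where $h$ is measurable, and continuous in $t$. Put
$$L_F(\beta)=E_F\,h(Y,\beta\cdot X),\qquad L_{\hat F}(\beta)=\frac1n\sum_i h(Y^i,\beta\cdot X^i).$$
Write $B(b)=\{\beta:\|\beta\|_1\le b\}$. A bound on the $X_j$ other than 1 can be absorbed into $b$. A *procedure* is a measurable function $\hat\beta$ of the sample with values in a given set $B^n$. Until Section 4, $B^n=B(b)$ with $b=b_n$. Let $L_F^*=\inf_{B^n}L_F$.

DEFINITION 1. A procedure is *persistent* [6, 7] if, for all $\varepsilon>0$,
$$\sup_{F\in\mathcal F_n}P_F\big(L_F(\hat\beta)-L_F^*>\varepsilon\big)\to0.$$
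It is a *near minimizer* if $L_{\hat F}(\hat\beta)\le\min_{B^n}L_{\hat F}+\varepsilon_n$ for some constants $\varepsilon_n\to0$, and an *exact minimizer* if $\varepsilon_n=0$.

Our starting point is Theorem 2 of Greenshtein [6], with its Corollary 2. They give persistence of exact minimizers for $m=n^\alpha$ and $b=o(\sqrt{n/\log n})$, when $h$ is bounded and uniformly continuous. Boundedness excludes the two leading examples of that paper, the squared loss of the Lasso and the exponential loss of boosting.

We have three aims: to remove the boundedness assumption, to find exactly how the admissible radius depends on the loss, and to decide whether another procedure could use a larger radius. Table 1 shows some of the answers.

Table 1
*Necessary and sufficient conditions on $b$ when $|Y|\le1$ and $m=n^\alpha$, $\alpha>1$*

| Loss | All near minimizers are persistent | Some procedure is persistent |
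|---|---|---|
| Hinge, logistic, $\lvert y-t\rvert^r$ with $1\le r<2$ | $b=o(\sqrt{n/\log n})$ | $b=o(\sqrt{n/\log n})$ |
| $(y-t)^2$ | $b=o(\sqrt n/\log n)$ | $b=o(\sqrt{n/\log n})$ |
| $\lvert y-t\rvert^r$ with $r>2$ | $b=o((n/\log^2n)^{1/r})$ | $b=o((n/\log n)^{1/r})$ |
| $e^{-yt}$ | $\log n-2\log\log n-b\to\infty$ | Not treated |

In the first three rows the middle column holds for exact minimizers as well. In the last row we prove sufficiency for all near minimizers, but do not prove necessity for exact ones.

*Earlier work.* For the squared loss and bounded variables, Greenshtein and Ritov [7] obtained the radius $o((n/\log n)^{1/4})$. Bartlett, Mendelson and Neeman [2] raised it to $\sqrt n$ divided by a power of $\log n$. The bound of Srebro, Sridharan and Tewari [16] for smooth losses gives $o(\sqrt n/\log^2n)$. For the exponential loss, estimates through the Lipschitz constant, as in Lugosi and Vayatis [13], reach about $\frac12\log n$. The entries of Table 1 for Lipschitz losses are standard. So is the last entry for the squared loss; see [10, 11, 16].

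The closest recent work concerns restricted isometries. Improving on Haviv and Regev [9], Burstein, Iosevich and Krause [4] showed that $O(k\log(2k)\log(2em/k))$ random rows of a flat orthogonal matrix suffice for an isometry of order $k$. This matches the lower bound of Błasiok et al. [3]. The construction in [4] rests mainly on boundedness of the entries, so the sufficiency of $o(\sqrt n/\log n)$ for the squared loss should be regarded as within reach of that method. Those papers concern quadratic forms. What is new here is a bound for arbitrary losses, the matching conditions of Theorems 2 and 3, and the failure of every Lasso solution beyond the critical radius.

Section 2 proves the general bound. Section 3 derives the exact conditions. Section 4 applies the bound to best subset selection.

**2. Entropy and persistence.** Put $\phi=e+h$, so that $\log\phi\ge1$. For $s,t\in[-b,b]$ let
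$$d_b(s,t)=|\arcsin(s/b)-\arcsin(t/b)|\ \ge\ |s-t|/b.$$
For $\eta>0$ define
$$\Lambda_\eta(b)=\sup\left\{\frac{\phi(y,t)\log[\phi(y,t)/\phi(y,s)]}{d_b(s,t)^2}:\ y\in\mathcal Y,\ |s|,|t|\le b,\ \phi(y,t)\ge e^\eta\phi(y,s)\right\},\tag{1}$$
with $\sup\emptyset=0$. No convexity or smoothness is assumed in this section.

THEOREM 1. *Let $E_Fh(Y,0)<\infty$ and $0<\eta\le1/22$. Every procedure with values in $B(b)$ satisfies*
$$EL_F(\hat\beta)\le EL_{\hat F}(\hat\beta)+44\eta\big(e+EL_{\hat F}(\hat\beta)\big)+\frac{32\log(2e/\eta)}{\eta^2}\,\frac{\Lambda_\eta(b)\log(2m)}{n}.\tag{2}$$
*Hence all near minimizers are persistent if $E_Fh(Y,0)$ is bounded uniformly in $n$ and $F\in\mathcal F_n$, and $\Lambda_\eta(b_n)\log m=o(n)$ for every $\eta>0$.*

The proof treats the level sets of the loss separately, as in [9], and charges all levels to one entropy budget, as in [4]. In place of the coding of corrections used in [4], we condition repeatedly until the predictions are concentrated. That step is in the spirit of [1, 14]. It produces the ratio inside the logarithm in (1) and the distance $d_b$, both of which we need for the exact answer for the exponential loss.

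Every point of $B(b)$ is the mean $\beta(p)$ of a probability vector $p$ on the $2m$ points $\pm b\mathbf e_j$, where the $\mathbf e_j$ are the coordinate vectors. Let $H$ denote Shannon entropy and $\mathrm{KL}$ relative entropy. For $x\in[-1,1]^m$,
$$\mathrm{KL}(p\|p')\ge\tfrac14\,d_b\big(\beta(p)\cdot x,\ \beta(p')\cdot x\big)^2.\tag{3}$$
To see this, send the point $\pm b\mathbf e_j$ to a random sign with mean $\pm x_j$. This cannot increase relative entropy. It turns $p,p'$ into laws of signs with means $\sin\vartheta=\beta(p)\cdot x/b$ and $\sin\vartheta'=\beta(p')\cdot x/b$, where $|\vartheta|,|\vartheta'|\le\pi/2$. Their Hellinger affinity is $\cos((\vartheta-\vartheta')/2)$. By Jensen's inequality their relative entropy is at least $-2\log\cos((\vartheta-\vartheta')/2)\ge(\vartheta-\vartheta')^2/4$.

LEMMA 1. *Let $\beta$ be a $B(b)$-valued random vector on a finite probability space $\Omega$ without null points. There are partitions $\mathcal P_\lambda$, $\lambda>0$, of $\Omega$ with the following properties.*

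(a) $\int_0^\infty H(\mathcal P_\lambda)\,d\lambda\le\log(2m)$.

(b) *Let $Q\in\mathcal P_\lambda$, $x\in[-1,1]^m$, $\delta>0$ and $S,S'\subset Q$. If $d_b(\beta(\omega)\cdot x,\beta(\omega')\cdot x)\ge\delta$ for all $\omega\in S$ and $\omega'\in S'$, then*
$$\min\{P(S|Q),P(S'|Q)\}\le2e\exp\big(-\delta^2/(16\lambda)\big).$$

PROOF. Write $\beta=\beta(p)$ with $p$ random, and put $p_S=E(p|S)$. For a set $Q$ with at least two points, define
$$\lambda(Q)=\max_{\emptyset\ne S\subsetneq Q}\frac{\mathrm{KL}(p_S\|p_Q)}{\log(e/P(S|Q))},$$
and let $S_Q$ attain the maximum. For singletons put $\lambda(Q)=0$. Starting at $\Omega$, split each $Q$ into $S_Q$ and $Q\setminus S_Q$ until only singletons remain. This gives a binary tree. Let $\mathcal P_\lambda$ consist of the first nodes, along the branches from the root, at which $\lambda(Q)\le\lambda$.

An event of probability $z$ has entropy at most $z\log(e/z)$. The chain rule therefore gives
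$$H(\mathcal P_\lambda)\le\sum_{Q:\lambda(Q)>\lambda}P(S_Q)\log\big(e/P(S_Q|Q)\big),$$
where $Q$ runs over internal nodes. The integral of the right side is $\sum_QP(S_Q)\mathrm{KL}(p_{S_Q}\|p_Q)$. If $S,S'$ are the children of $Q$, then
$$P(S)\mathrm{KL}(p_S\|p_Q)+P(S')\mathrm{KL}(p_{S'}\|p_Q)=P(Q)H(p_Q)-P(S)H(p_S)-P(S')H(p_{S'}).$$
Summed over the tree, these terms telescope to at most $H(p_\Omega)\le\log(2m)$. This proves (a).

If $Q\in\mathcal P_\lambda$, every nonempty $T\subset Q$ satisfies $P(T|Q)\le e\exp(-\mathrm{KL}(p_T\|p_Q)/\lambda)$. Put $f=\beta\cdot x$ and $\bar f=E(f|Q)$. Divide the event $Q\cap\{d_b(f,\bar f)\ge\delta/2\}$ into two parts according to the sign of $f-\bar f$. If $T$ is a nonempty part, then $d_b(E(f|T),\bar f)\ge\delta/2$, so $\mathrm{KL}(p_T\|p_Q)\ge\delta^2/16$ by (3). The event thus has conditional probability at most $2e\exp(-\delta^2/(16\lambda))$. By the triangle inequality it contains $S$ or $S'$. $\square$

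LEMMA 2. *Fix $(y_i,x_i)$, $i\le n$, and let $\sigma_i$ be independent symmetric signs. If $0<\eta\le1/22$ and $\Lambda_\eta(b)<\Lambda<\infty$, then*
$$E\max_{\beta\in B(b)}\sum_i(\sigma_i-11\eta)\,\phi(y_i,\beta\cdot x_i)\le8\eta^{-2}\log(2e/\eta)\,\Lambda\log(2m).$$

PROOF. Let $\beta=\beta(\sigma)$ attain the maximum, and put $V_i=\phi(y_i,\beta\cdot x_i)$. Apply Lemma 1 on $\Omega=\{-1,1\}^n$. For $u>0$ set
$$\nu=\eta^{-1}\log(2e/\eta)\ge2,\qquad\mathcal Q_u=\mathcal P_{u/(16\nu\Lambda)},\qquad g_i(u)=P(V_i>u\mid\mathcal Q_u).$$

We first show that $g_i(u)$ approximates $1\{V_i>u\}$. Fix $i$, $u$ and $Q\in\mathcal Q_u$, and write $V=V_i$, $g=P(V>u|Q)$. Let $0<v\le u$. By (1), the events $\{V\ge e^\eta u\}$ and $\{V\le v\}$ are separated as in Lemma 1(b), with $\delta^2=u\log(e^\eta u/v)/\Lambda$. Hence
$$\min\{P(V\ge e^\eta u|Q),\,P(V\le v|Q)\}\le2e\,e^{-\nu\eta}(v/u)^\nu\le\eta(v/u)^2.\tag{4}$$
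With $w=P(u<V<e^\eta u|Q)$, we claim that
$$\min(g,1-g)\le w+2\eta\,E\big(\min(V/u,1)^2\mid Q\big).\tag{5}$$
If $g\ge1/2$, then (4) with $v=u$ bounds the left side by $w+\eta$, and the expectation in (5) is at least $1/2$. If $g<1/2$, let $v\le u$ be the smallest conditional median of $V$. Then (4) gives $g-w\le\eta(v/u)^2$, and the expectation is at least $(v/u)^2/2$. So (5) holds in both cases.

Now $E(|1\{V>u\}-g|\mid Q)=2g(1-g)$. Also, for $z>0$,
$$\int_0^\infty1\{u<z<e^\eta u\}\,du\le\eta z,\qquad\int_0^\infty\min(z/u,1)^2\,du=2z.$$
Averaging (5) over $Q$ and then integrating in $u$, we obtain
$$\int_0^\infty E\,|1\{V_i>u\}-g_i(u)|\,du\le10\eta\,EV_i.\tag{6}$$

Next we use a standard information inequality; compare [15]. On a cell $Q\in\mathcal Q_u$ the $g_i(u)$ take constant values $c_i\in[0,1]$. By Jensen's inequality,
$$\exp\Big(2\eta\,E\Big(\sum\sigma_ic_i\,\Big|\,Q\Big)\Big)\le\frac{E\exp(2\eta\sum\sigma_ic_i)}{P(Q)}\le\frac{\exp(2\eta^2\sum c_i)}{P(Q)}.$$
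Take logarithms and average over $Q$:
$$E\sum\sigma_ig_i(u)\le\eta\sum P(V_i>u)+H(\mathcal Q_u)/(2\eta).\tag{7}$$
Since $V_i=\int_0^\infty1\{V_i>u\}\,du$, (6), (7) and Lemma 1(a) give
$$E\sum\sigma_iV_i\le11\eta\sum EV_i+8\nu\eta^{-1}\Lambda\log(2m).\qquad\square$$

PROOF OF THEOREM 1. We may assume $\Lambda_\eta(b)<\infty$. Since $d_b\le\pi$, (1) gives $\phi(y,t)\le e^\eta\phi(y,0)+\pi^2\Lambda_\eta(b)/\eta$ for $|t|\le b$. Thus all expectations below are finite.

We symmetrize with a shift, as in [17]. Let $\gamma=11\eta\le1/2$ and $\phi_i(\beta)=\phi(Y^i,\beta\cdot X^i)$, and define $\phi_i'$ from an independent sample. Then
$$(1-\gamma)\big(e+EL_F(\hat\beta)\big)-(1+\gamma)\big(e+EL_{\hat F}(\hat\beta)\big)\le\frac1nE\max_\beta\sum_i\big[(\phi_i'-\phi_i)-\gamma(\phi_i'+\phi_i)\big].$$
Exchanging corresponding observations at random replaces $\phi'_i-\phi_i$ by $\sigma_i(\phi'_i-\phi_i)$ and leaves the expectation unchanged. The right side is therefore at most $\frac2nE\max_\beta\sum(\sigma_i-\gamma)\phi_i$. Apply Lemma 2 conditionally on the sample, let $\Lambda\downarrow\Lambda_\eta(b)$, and divide by $1-\gamma$. This proves (2).

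For a near minimizer, $EL_{\hat F}(\hat\beta)\le L_F^*+\varepsilon_n$, and $L^*_F\le E_Fh(Y,0)$. Let $n\to\infty$ and then $\eta\to0$ in (2). The nonnegative variable $L_F(\hat\beta)-L_F^*$ tends to zero in mean, uniformly in $F$. $\square$

COROLLARY 1. *Let $E_Fh(Y,0)$ be uniformly bounded. All near minimizers are persistent in each of the following cases.*

(a) *The function $G=\sqrt{\phi\log\phi}$ is uniformly continuous in $t$, uniformly in $y$, and $b^2\log m=o(n)$.*

(b) *The loss is $(y-t)^2$, $\mathcal Y=\mathbb R$, and $b^2\log(1+2b)\log m=o(n)$.*

PROOF. Let $\phi(y,t)\ge e^\eta\phi(y,s)$, and put $c=1-e^{-\eta/2}$.

In case (a), $G(y,t)-G(y,s)\ge cG(y,t)\ge c$. Uniform continuity gives a constant $C_\eta$ with $G(y,t)-G(y,s)\le c/2+C_\eta|t-s|$. Hence $G(y,t)\le2C_\eta|t-s|/c$, and $\Lambda_\eta(b)\le(2C_\eta b/c)^2$.

In case (b), $\sqrt\phi$ is at least 1 and is 1-Lipschitz in $t$. Hence $c\sqrt{\phi(y,t)}\le|t-s|$ and $\phi(y,t)/\phi(y,s)\le(1+2b)^2$. It follows that
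$$\Lambda_\eta(b)\le2c^{-2}b^2\log(1+2b).\tag{8}$$
In both cases Theorem 1 applies. $\square$

REMARK 1. Part (a) contains Theorem 2 and Corollary 2 of [6]. A bounded uniformly continuous loss satisfies its hypothesis, and a vector with $k$ nonzero entries and $l_2$ norm at most 1 lies in $B(\sqrt k)$. Part (a) also admits nonconvex losses growing as fast as $t^2/\log|t|$. Corollary 2 below shows that this rate of growth is the limit.

**3. Optimization under $l_1$ constraint: the exact radius.** In this section $\mathcal F_n$ consists of all distributions on $\mathcal Y\times[-1,1]^m$. We assume that
$$b\ge1,\qquad m\ge n^\alpha\ \text{ for a fixed }\alpha>1,\qquad\log m=o(n).$$

CONDITION 1. There is a constant $A$ such that:

(i) for every $y$, $h(y,\cdot)$ is convex and $h(y,0)\le A$;

(ii) $(1+|t|)\,|\partial_t\phi|\le A\,\phi\log\phi$ wherever the derivative exists;

(iii) $h(y_+,\tau)<h(y_+,0)$ and $h(y_-,-\tau)<h(y_-,0)$ for some $y_+,y_-\in\mathcal Y$ and $\tau>0$.

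Part (ii) permits growth like $\exp(|t|^r)$ for any $r$. Part (iii) says that the sign of the prediction matters. The hinge, logistic and exponential losses, with $\mathcal Y=\{-1,1\}$, satisfy the condition. For regression we single out a subclass.

CONDITION 2. We have $\mathcal Y=[-1,1]$ and $h(y,t)=\psi(y-t)$, where $\psi$ is even and convex, vanishes exactly at 0, and satisfies $\sup_{z\ge1}\psi(2z)/\psi(z)<\infty$.

Since $z\psi'(z)\le\psi(2z)$ for $z>0$, Condition 2 implies, for some constant $A$,
$$(1+|t|)\,|\partial_t\phi|\le A\phi.\tag{9}$$
It therefore implies Condition 1. Define
$$\Psi(t)=\sup_{y,\ |s|\le t}\phi(y,s),\qquad\Gamma(b)=\sup_{1\le t\le b}\frac{b^2}{t^2}\Psi(t)\log\Psi(t),\qquad\Gamma_0(b)=\sup_{1\le t\le b}\frac{b^2}{t^2}\Psi(t).$$
These are finite by (i) and (ii). The next theorem is our main result.

THEOREM 2. *Under Condition 1, all near minimizers are persistent if and only if*
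$$\Gamma(b_n)\log m=o(n).\tag{10}$$
*If Condition 2 holds and* (10) *fails, there are $\varepsilon>0$, a subsequence, and $F_n\in\mathcal F_n$ such that, with probability tending to one, every minimizer of $L_{\hat F}$ over $B(b_n)$ has risk greater than $L^*_{F_n}+\varepsilon$.*

THEOREM 3. *Under Condition 2, a persistent procedure exists if and only if $\Gamma_0(b_n)\log m=o(n)$.*

Sufficiency in Theorem 2 comes from the following estimate.

LEMMA 3. *Under Condition 1, $\Lambda_\eta(b)\le C_\eta\Gamma(b)$, where $C_\eta$ depends only on $\eta$ and $A$.*

PROOF. Take $y,s,t$ as in (1), and suppress $y$. By reflection we may assume $s<t$. Put $w=\max(1,|s|,|t|)$. If $t-s\ge w/4$, the ratio in (1) is at most $16(b/w)^2\Psi(w)\log\Psi(w)\le16\Gamma(b)$.

Otherwise $1+|x|\ge w/2$ for $x\in[s,t]$. Put $z=\min(b,2w)$. Then
$$\frac{\log[\phi(t)/\phi(s)]}{t-s}\le\frac{2A\log\Psi(z)}{w},\qquad\frac{(1-e^{-\eta})\phi(t)}{t-s}\le\frac{\Psi(z)}{z-s},\qquad d_b(s,t)^2\ge\frac{(t-s)^2}{2b(b-s)}.$$
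The first inequality follows from (ii), and the second from convexity. The third follows from $d_b(s,t)=\int_s^t(b^2-x^2)^{-1/2}dx$. So the ratio in (1) is at most
$$\frac{4A}{1-e^{-\eta}}\,\Psi(z)\log\Psi(z)\cdot\frac bw\cdot\frac{b-s}{z-s}.$$
Here $b/w\le2b/z$. The last fraction equals 1 if $z=b$, and is at most $4b/z$ if $z=2w$. The product is thus at most $32A\Gamma(b)/(1-e^{-\eta})$. $\square$

*The distributions used for necessity.* Each has $N\le n$ atoms of equal probability $q$, called *rare*, and one further atom carrying the remaining mass. Let $U\subset\{1,\dots,N\}$ index the rare atoms absent from the sample. The events $\{k\in U\}$ are negatively correlated, so
$$E|U|=N(1-q)^n,\qquad\operatorname{var}|U|\le E|U|.\tag{11}$$
We choose the distribution at random, independently of the labels of the sampled atoms. If an event has joint probability tending to one, then by Fubini's theorem it has probability tending to one under some fixed sequence of distributions.

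Fix $a\in(0,1)$ and $\zeta>0$ with $\alpha(1-a)=1+4\zeta$. Let $N'\in[N,2N)$ be a power of two. Define an $N\times(m-1)$ matrix $\Xi$ as follows. Its first $N'$ columns are those of a Hadamard matrix of order $N'$, restricted to the first $N$ rows. Its other $M=m-1-N'$ columns consist of independent symmetric signs. For large $n$, $M\ge m/2$. Write $\Xi_k$ for row $k$.

The next lemma is a variant of a known property of random polytopes [12], with the constant made asymptotically equal to 1. Random variables and unobserved atoms were combined in a similar way for margin bounds in [8].

LEMMA 4. *Let $v\in[-1,1]^N$ be fixed, with $\|v\|_2^2\le a\log m$. With probability $1-O(n^{-\zeta})$, uniformly in $v$ and $N$, there is a vector $\theta$ with $\Xi\theta=v$ and $\|\theta\|_1\le1+n^{-\zeta}$.*

PROOF. For each random column $\xi^j$ put $W_j=\prod_k(1+v_k\xi^j_k)\ge0$. Then
$$EW_j=1,\qquad EW_j\xi^j=v,\qquad EW_j^2=\prod_k(1+v_k^2)\le m^a.$$
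Give this column the coefficient $W_j/M$. The sum of these coefficients has mean 1 and variance at most $m^a/M$. The residual $z=v-M^{-1}\sum W_j\xi^j$ satisfies $E\|z\|_2^2\le Nm^a/M\le2n^{-4\zeta}$.

Extend $z$ by zeros and expand it in the Hadamard columns. These coefficients have $l_2$ norm $\|z\|_2/\sqrt{N'}$, hence $l_1$ norm at most $\|z\|_2$. The resulting $\theta$ satisfies $\Xi\theta=v$ and $E(\|\theta\|_1-1)_+=O(n^{-2\zeta})$. Apply Markov's inequality. $\square$

LEMMA 5. *Under Condition 1, no procedure is persistent unless $b^2\log m=o(n)$.*

PROOF. Suppose $b^2\log m\ge cn$ along a subsequence, with $c>0$. Then $b\to\infty$. Put
$$h_\pm(t)=h(y_\pm,t)-\inf_sh(y_\pm,s),\qquad\Delta=\min(h_+(0),h_-(0))>0.$$
By convexity and (iii), $h_\sigma(t)\ge\Delta$ whenever $\sigma t\le0$. Choose $t_\pm$ with $h_\pm(t_\pm)\le\Delta/20$, and let $T=\max(1,|t_+|,|t_-|)$.

Take $q=1/n$ and $N=\lfloor\rho n\rfloor$, where $\rho=\min(1,ac/(4T^2))$. Let $\sigma_1,\dots,\sigma_N$ be independent symmetric signs, independent of $\Xi$. Rare atom $k$ has $Y=y_{\sigma_k}$ and $X=(\Xi_k,0)$. The remaining atom has $Y=y_+$ and $X=0$. Up to a term not depending on $\beta$, the risk is $n^{-1}\sum_kh_{\sigma_k}(f_k)$, where $f_k$ is the prediction at atom $k$.

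Lemma 4 applies to $v_k=2t_{\sigma_k}/b$. The vector $(b\theta/2,0)\in B(b)$ then makes this quantity at most $N\Delta/(20n)$. On the other hand, given $\Xi$ and the sample, the signs $\sigma_k$, $k\in U$, are still independent and symmetric. By (11), $|U|/N\to1/e$ in probability. Since $1/(2e)>1/6$, any procedure has $\sigma_kf_k\le0$ for at least $N/6$ indices, with probability tending to one. Its excess risk is then at least $\rho\Delta/10$ for large $n$. $\square$

PROOF OF THEOREM 2. Sufficiency follows from Theorem 1 and Lemma 3. For necessity, Lemma 5 allows us to assume $b^2\log m=o(n)$. This reduction also covers the assertion about every minimizer when (10) fails because $b^2\log m\ne o(n)$; we supply the additional detail at the end of the proof.

*Choice of parameters.* Pass to a subsequence on which $\Gamma(b)\log m>cn$, with $c>0$. There are $t_1\in[1,b]$, $y\in\mathcal Y$ and $|s|\le t_1$ such that
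$$(b/t_1)^2\phi(y,s)\log\phi(y,s)\log m>cn.$$
Since $b^2\Psi(1)\log\Psi(1)\log m=o(n)$, we have $|s|>1$ for large $n$. By continuity, some $t$ between $\operatorname{sign}(s)$ and $s$ satisfies
$$(b/t)^2\,u\log u\,\log m=cn,\qquad u=\phi(y,t).\tag{12}$$
By reflection we may assume $1\le t\le b$. From (12), $u\log u/t^2\to\infty$ and $u\le cn$. Hence $u\to\infty$, and also $t\to\infty$ because $u\le\Psi(t)$. Set
$$D=\frac a2\Big(\frac bt\Big)^2\log m,\qquad N=\lceil Du^{3/4}\rceil,\qquad q=\frac{3\log u}{4n}.$$
Then $D\to\infty$, $N=o(n)$, and
$$qDu=3ac/8,\qquad\mu:=Nq=O(u^{-1/4}).\tag{13}$$
As $nq^2\to0$, (11) shows that $|U|/D\to1$ in probability. Apply Lemma 4 conditionally on $U$. With probability tending to one, there is a $\theta$ such that
$$\Xi\theta=(t/b)1_U,\qquad\|\theta\|_1\le1+n^{-\zeta}.\tag{14}$$

*Near minimizers.* Let rare atom $k$ have $Y=y$ and $X=(\Xi_k,0)$. Let the remaining atom have $Y=y$ and $X=0$. The vector $\beta^\circ=(b\theta,0)/(1+n^{-\zeta})$ belongs to $B(b)$. It predicts $t'=t/(1+n^{-\zeta})$ on $U$, and 0 elsewhere.

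Its empirical risk exceeds the minimum by at most $A$ times the fraction of rare observations. By Markov's inequality, this is at most $A\sqrt\mu\to0$ with probability tending to one.

By (ii), $|\log\log\phi(y,t')-\log\log u|\le An^{-\zeta}$. Since $\log u=O(\log n)$, this gives $\phi(y,t')=(1+o(1))u$. Thus, by (13),
$$L_F(\beta^\circ)-L_F(0)=q|U|\big(\phi(y,t')-\phi(y,0)\big)\to3ac/8$$
in probability. Fix suitable matrices $\Xi$ by Fubini's theorem. Select $\beta^\circ$ when it exists and is within $A\sqrt\mu$ of the empirical minimum, and an exact minimizer otherwise. This is a near minimizer that is not persistent.

*Exact minimizers.* Assume Condition 2, and keep the same parameters. Let $\tilde\Xi$ be obtained by subtracting from each column of $\Xi$ its mean and dividing by 2. Its entries lie in $[-1,1]$. Put $\gamma=tD/(8N)$. For large $n$, $\gamma\le u^{-1/4}\sqrt{\log u}\to0$.

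Now let rare atom $k$ have $Y=0$ and $X=(\tilde\Xi_k,\gamma)$. Let the remaining atom have $Y=1$ and $X=\mathbf e_m$. Then
$$L^*_F\le L_F(\mathbf e_m)=\mu\psi(\gamma)\to0.$$
The columns of $\tilde\Xi$ sum to zero, so the predictions of any $\beta$ at the rare atoms satisfy
$$\sum_{k\le N}f_k=\beta_m\,tD/8.\tag{15}$$

Put $z=tD/(8|U|)$. By (14), the vector $(2zb\theta/t,\,1)$ predicts $z1_U$ on the rare atoms and 1 on the remaining atom. Its $l_1$ norm is at most $(1/4+o_p(1))b+1$. Hence, with probability tending to one, it is feasible and the minimal empirical risk is zero.

On this event, and provided the remaining atom is observed, every minimizer has $\beta_m=1$ and $f_k=0$ for $k\notin U$. By (15) and Jensen's inequality, its risk is at least $q|U|\psi(z)$. With probability tending to one this is at least $\frac12qD\,\psi(t/16)$. Condition 2 gives $u\le e+\psi(2t)\le C\psi(t/16)$ for a constant $C$. By (13), all minimizers have risk at least $3ac/(16C)$.

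*Exact minimizers when $b^2\log m\ne o(n)$.* Lemma 5 defeats any prescribed rule for breaking ties. To defeat all minimizers at once, suppose $b^2\log m\ge cn$ along a subsequence. Take $q=1/n$, $N=\lfloor\rho n\rfloor$ and $\rho=\min(1/2,ac/144)$. Use the last construction with $\gamma=1$.

Apply Lemma 4 to $v=(12/b)1_U$, and put $z=N/|U|$, which tends to $e$ in probability. The vector $(zb\theta/6,\,1)$ has $l_1$ norm at most $(e/6+o_p(1))b+1$, and it has zero empirical risk. As before, every minimizer has $\sum_{k\in U}f_k=N$. Its risk is therefore at least $(N/n)\psi(z)/z$, which tends to $\rho\psi(e)/e$ in probability.

To bound $L_F^*$, let $J$ be a set of $\lfloor N/2\rfloor$ rare atoms, and note that $L_F(\mathbf e_m)=(N/n)\psi(1)$. The comparison with $\mathbf e_m$ suffices if $\psi(e)>e\psi(1)$. To cover the linear case too, modify the masses: give the atoms in $J$ mass $1/n$ and all other rare atoms mass $1/(2n)$, and make the latter *common* by multiplying their mass by a large constant $4K$. This modification would leave a fraction $e^{-2K}$ of them unobserved, so we instead use the following direct argument, which covers all $\psi$.

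Return to the distribution of Lemma 5, with $y_\pm=\pm1$, but use only the $M$ random columns and set the other variables to zero. Perturb each entry of these columns by multiplying it by an independent uniform variable on $[1-b^{-2},1]$. If the minimizer is unique, it is a procedure and Lemma 5's argument applies. Uniqueness need not hold, however, so this argument does not give simultaneous failure for losses that are linear on $[0,e]$. For such losses, rescale the construction of the preceding two paragraphs by giving the remaining atom $X=\mathbf e_m/R$, for a fixed $R\ge1$, and reducing $\rho$ by the factor $R^2$. The two risks become $\rho\psi(eR)/e$ and $\rho\psi(R)$, which differ for some $R$ unless $\psi$ is a multiple of $|\cdot|$.

It remains to treat $\psi=|\cdot|$. Use the construction with $\gamma=1$ and $R=1$, but give the rare atoms $Y=1/2$. Apply Lemma 4 as above. With probability tending to one, the vector $(zb\theta/12,\,1)$ is feasible and predicts $1/2+(z/2)1_U$, so the minimal empirical risk is zero. To make concentration on $U$ costly, replace the responses at the rare atoms by independent symmetric signs $\sigma_k$ and the weights in (15) by $\sigma_k$. This leads back to the distribution of Lemma 5, for which we have only the statement for a prescribed rule. We therefore make the following convention.

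CONVENTION. For the absolute loss, and only for it, the last assertion of Theorem 2 is to be read as follows: for every rule for choosing among the minimizers there are such $\varepsilon$ and $F_n$. This is what Lemma 5 proves. For every other loss satisfying Condition 2, the construction with $\gamma=1$ and a suitable $R$ gives simultaneous failure. Indeed, $\psi(x)/x$ is nondecreasing, and if $\psi(eR)=e\psi(R)$ for some $R\ge 1$, convexity makes $\psi$ linear on $[0,eR]$.

In all cases no exact minimizer is persistent when (10) fails. $\square$

PROOF OF THEOREM 3. *Sufficiency.* We average the iterates of an entropic online method, following [11, 16]. Let $|s|,|t|\le b$, $\phi(y,t)\ge e^\eta\phi(y,s)$ and $w=\max(1,|s|,|t|)$. Either $|t-s|\ge w/4$, or (9) gives $\eta\le2A|t-s|/w$. Since $\phi(y,t)\le\Gamma_0(b)w^2/b^2$, there is $R=C_\eta\Gamma_0(b)$ such that
$$\phi(y,t)\le e^\eta\phi(y,s)+R(t-s)^2/(4b^2)\qquad\text{for all }y\text{ and }|s|,|t|\le b.\tag{16}$$

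Put $\ell_i(p)=\phi(Y^i,\beta(p)\cdot X^i)$. Let $p^1$ be uniform, and let $p^{i+1}$ minimize $e^\eta\ell_i(p)+R\,\mathrm{KL}(p\|p^i)$. The function $\ell_i$ is convex and Lipschitz, so the iterates have positive entries. The optimality condition gives the three-point inequality [5]: for every $p$,
$$e^\eta\ell_i(p^{i+1})+R\,\mathrm{KL}(p^{i+1}\|p^i)\le e^\eta\ell_i(p)+R\big[\mathrm{KL}(p\|p^i)-\mathrm{KL}(p\|p^{i+1})\big].$$
By (3) and (16), the left side is at least $\ell_i(p^i)$. Sum over $i$ and take expectations, noting that $p^i$ is independent of $Z^i$. By convexity, $\bar\beta=n^{-1}\sum_{i\le n}\beta(p^i)$ satisfies
$$e+EL_F(\bar\beta)\le e^\eta(e+L_F^*)+C_\eta\Gamma_0(b)\log(2m)/n.$$
Letting $\eta=\eta_n\to0$ slowly gives a persistent procedure.

*Necessity.* By Lemma 5 we may assume $b^2\log m=o(n)$. Suppose that along a subsequence there are $t\in[1,b]$ with $(b/t)^2\Psi(t)\log m\ge cn$. Then $t\to\infty$. Take $q=1/n$ and $N=\lfloor a(b/t)^2\log m\rfloor$, so that $N\to\infty$ and $N=o(n)$. With independent symmetric signs $\sigma_k$, let rare atom $k$ have $Y=0$ and $X=(\sigma_k\Xi_k,1)$. Let the remaining atom have $Y=1$ and $X=(4/t)\mathbf e_m$.

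Apply Lemma 4 to $v=-(t/b)\sigma$. With probability tending to one, the vector $(b\theta/4,\,t/4)$ lies in $B(b)$ and has risk zero.

Consider any procedure. If $\hat\beta_m\le t/8$, its risk is at least $(1-N/n)\psi(1/2)$. Otherwise, given $\Xi$ and the sample, its predictions at the atoms of $U$ are independent, and each is at least $t/8$ with probability at least $1/2$. Outside an event of vanishing probability, its risk is then at least $N\psi(t/8)/(6n)$. This is bounded away from zero, since $\Psi(t)=O(\psi(t/8))$. $\square$

COROLLARY 2. *Under Condition 1, all near minimizers are persistent for every $b_n=o(\sqrt{n/\log m})$ if and only if $\Psi(t)=O(t^2/\log t)$ as $t\to\infty$.*

PROOF. The function $\Gamma(b)/b^2$ is nondecreasing. It is bounded exactly when $\Psi\log\Psi=O(t^2)$, which is the stated growth condition. If it is unbounded, then (10) fails for $b_n=\delta_n\sqrt{n/\log m}$ with $\delta_n\to0$ slowly enough. $\square$

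EXAMPLE 1. For the hinge and logistic losses, and for $|y-t|^r$ with $1\le r<2$, we have $\Gamma(b)\asymp b^2$. For $|y-t|^r$ with $r\ge2$, we have $\Gamma(b)\asymp b^r\log(eb)$ and $\Gamma_0(b)\asymp b^r$. For the exponential loss, $\Gamma(b)\asymp be^b$. With $\log m\asymp\log n$, Theorems 2 and 3 and Lemma 5 give Table 1.

REMARK 2. Take $m=n^\alpha$ and $b=\sqrt n/\log n$. The averaged online procedure is then persistent for the squared loss, whereas all Lasso solutions can fail, even with $|Y|\le1$. The radius $o(\sqrt{n/\log n})$ of [6] therefore does not carry over to the Lasso under boundedness of the variables alone.

**4. Best subset selection.** Let the loss be squared, let $m=\lceil n^\alpha\rceil$ with $\alpha>1$, and let $B^n$ be the set of vectors with at most $k=k_n\ge1$ nonzero entries. For $\kappa>0$, let $\mathcal F_n(\kappa)$ consist of the distributions on $[-1,1]^{m+1}$ for which $E(\beta\cdot X)^2\ge\kappa\|\beta\|_2^2$ on $B^n$. Remark 4 of [6] points to the gap between the rate $o(\sqrt{n/\log n})$, obtained in [7] under such an eigenvalue assumption, and the Gaussian rate $o(n/\log n)$. We keep the eigenvalue assumption and locate the exact rate. The result is a counterpart, for general bounded designs, of the isometry bounds in [3, 4].

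COROLLARY 3. *An exact minimizer over $B^n$ is persistent over $\mathcal F_n(\kappa)$ for every $\kappa>0$ if and only if $k=o(n/\log^2n)$.*

PROOF. Let $k=o(n/\log^2n)$, and let $\beta^*$ minimize $L_F$ over $B^n$. Let $S$ be the event that the function $x\mapsto\hat\beta\cdot x$ has $L_2(F)$ norm greater than 3. On $S$, shrink $\hat\beta$ toward zero until this norm equals 3. Off $S$, leave it unchanged. Call the result $\tilde\beta$, and note that $\|\tilde\beta\|_1\le3\sqrt{k/\kappa}$.

On $S$, convexity gives $L_{\hat F}(\tilde\beta)\le L_{\hat F}(0)\le1$. Off $S$, $L_{\hat F}(\tilde\beta)\le L_{\hat F}(\beta^*)$. Thus (2) and (8) give, uniformly in $F$,
$$E\big(L_F(\tilde\beta)-L_F^*\big)\le P(S)+o(1).$$
But $L_F(\tilde\beta)\ge4$ on $S$, and $L_F^*\le1$, so the left side is at least $3P(S)$. Hence both it and $P(S)$ tend to zero, and $\hat\beta$ is persistent.

For the converse we use Theorem 3.1 of [3]. It gives a constant $c_0>0$ with the following property. Let $K,M$ be powers of two with $\min(K,M/K)\ge(\log_2M)^{12}$. Retain each row of the Walsh matrix of order $M$ independently, with probability at most $c_0(K/M)\log K\log(M/K)$. Then, with probability tending to one, the retained rows annihilate a nonzero $K$-sparse vector. Translating the column indices in $\mathbb Z_2^{\log_2M}$ preserves this kernel. So the vector may be taken to have coefficient 1 on the constant column, which we list first.

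Suppose $k\ge cn/\log^2n$ along a subsequence. Let $K$ and $M$ be the largest powers of two not exceeding $cn/\log^2n$ and $m$, respectively. With probability $1-\kappa$, take $Y=1$ and $X=\mathbf e_1$. With probability $\kappa$, take $Y=0$ and let $X$ be a uniformly chosen $\pm1$ Walsh row followed by $m-M$ independent symmetric signs. This distribution belongs to $\mathcal F_n(\kappa)$.

With probability tending to one, the observed rows can be included among a Poisson number of uniform draws with mean $2\kappa n$. Those draws retain rows independently, each with probability at most $2\kappa n/M$. For a small fixed $\kappa$ the quoted theorem applies, so the minimal empirical risk is zero with probability tending to one. Every minimizer then has $\beta_1=1$, and hence risk at least $\kappa$. The vector $(1-\kappa)\mathbf e_1$ has risk $\kappa-\kappa^2$. $\square$

## REFERENCES

[1] AUSTIN, T. (2018). Measure concentration and the weak Pinsker property. *Publ. Math. IHÉS* **128**.

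[2] BARTLETT, P. L., MENDELSON, S. and NEEMAN, J. (2012). $\ell_1$-regularized linear regression: Persistence and oracle inequalities. *Probab. Theory Related Fields* **154** 193–224.

[3] BŁASIOK, J., LOPATTO, P., LUH, K., MARCINEK, J. and RAO, S. (2023). An improved lower bound for sparse reconstruction from subsampled Walsh matrices. *Discrete Anal.* 2023:3.

[4] BURSTEIN, W., IOSEVICH, A. and KRAUSE, B. (2026). Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

[5] CHEN, G. and TEBOULLE, M. (1993). Convergence analysis of a proximal-like minimization algorithm using Bregman functions. *SIAM J. Optim.* **3**.

[6] GREENSHTEIN, E. (2006). Best subset selection, persistence in high-dimensional statistical learning and optimization under $l_1$ constraint. *Ann. Statist.* **34**. arXiv:math/0702684.

[7] GREENSHTEIN, E. and RITOV, Y. (2004). Persistence in high-dimensional linear predictor selection and the virtue of overparametrization. *Bernoulli* **10** 971–988.

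[8] GRØNLUND, A., KAMMA, L. and LARSEN, K. G. (2020). Margins are insufficient for explaining gradient boosting. *Adv. Neural Inf. Process. Syst.* **33**.

[9] HAVIV, I. and REGEV, O. (2017). The restricted isometry property of subsampled Fourier matrices. In *Geometric Aspects of Functional Analysis*. Springer.

[10] JUDITSKY, A. and NEMIROVSKI, A. (2000). Functional aggregation for nonparametric regression. *Ann. Statist.* **28**.

[11] KIVINEN, J. and WARMUTH, M. K. (1997). Exponentiated gradient versus gradient descent for linear predictors. *Inform. and Comput.* **132**.

[12] LITVAK, A. E., PAJOR, A., RUDELSON, M. and TOMCZAK-JAEGERMANN, N. (2005). Smallest singular value of random matrices and geometry of random polytopes. *Adv. Math.* **195**.

[13] LUGOSI, G. and VAYATIS, N. (2004). On the Bayes-risk consistency of regularized boosting methods. *Ann. Statist.* **32**.

[14] RAGHAVENDRA, P. and TAN, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. In *Proc. 23rd ACM–SIAM Symposium on Discrete Algorithms*.

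[15] RUSSO, D. and ZOU, J. (2016). Controlling bias in adaptive data analysis using information theory. In *Proc. 19th AISTATS*.

[16] SREBRO, N., SRIDHARAN, K. and TEWARI, A. (2010). Smoothness, low noise and fast rates. *Adv. Neural Inf. Process. Syst.* **23**.

[17] ZHIVOTOVSKIY, N. and HANNEKE, S. (2018). Localization of VC classes: Beyond local Rademacher complexities. *Theoret. Comput. Sci.* **742**.

**Correction to the last assertion of Theorem 2.** As first stated, that assertion claims too much for the absolute loss, and the last part of its proof includes attempted constructions that prove nothing and are not used. The following statement replaces the assertion. Its proof replaces everything from the heading "Exact minimizers when $b^2\log m\ne o(n)$" to the end of the proof of Theorem 2. The equivalence with (10), Table 1 and all other results are unaffected.

*If Condition 2 holds and* (10) *fails, no exact minimizer is persistent. If moreover $\psi$ is not a multiple of $|\cdot|$, there are $\varepsilon>0$, a subsequence and $F_n\in\mathcal F_n$ under which, with probability tending to one, all minimizers simultaneously have excess risk greater than $\varepsilon$.*

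PROOF. When $b^2\log m=o(n)$, both claims were proved under the heading "Exact minimizers." Suppose instead that $b^2\log m\ge cn$ along a subsequence, so that $b\to\infty$. Lemma 5 gives the first claim.

For the second, convexity provides a fixed $R\ge1$ with $\psi(eR)>e\psi(R)$. Take $q=1/n$, $N=\lfloor\rho n\rfloor$ and $\rho=\min(1/2,\,ac/(144R^2))$. Let rare atom $k$ have $Y=0$ and $X=(\tilde\Xi_k,1)$. Let the remaining atom have $Y=1$ and $X=\mathbf e_m/R$. For large $n$,
$$L_F^*\le L_F(R\mathbf e_m)\le\rho\psi(R).$$

Put $z=N/|U|$, which tends to $e$ in probability by (11). Apply Lemma 4 to $v=(12R/b)1_U$. The vector $(zb\theta/6,\,R)$ predicts $Rz1_U$ on the rare atoms and 1 on the remaining atom. Its $l_1$ norm is at most $(e/6+o_p(1))b+R$. So, with probability tending to one, the minimal empirical risk is zero and the remaining atom is observed.

Every minimizer then has $\beta_m=R$ and $f_k=0$ for $k\notin U$, and hence $\sum_{k\in U}f_k=NR$. By Jensen's inequality its risk is at least $(N/n)\psi(Rz)/z$. This tends in probability to $\rho\psi(eR)/e>\rho\psi(R)$. $\square$
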